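\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DM}{\mathcal{DM}^\infty}
\newcommand{\Hn}{\mathcal{H}^{N-1}}
\newcommand{\dH}{\,\mathrm{d}\mathcal{H}^{N-1}}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\into}{\int_\Omega}
\newcommand{\intdo}{\int_{\partial\Omega}}
\newcommand{\intr}{\int_{\R^N}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof for a doubly singular 1-Laplacian problem]{A short proof of existence and comparison for a doubly singular 1-Laplacian problem with $L^1$ data}
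\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the existence theorems and of the comparison principle of Mart\'inez Aparicio for the problem
\[
\begin{cases}
-\Delta_1u+g(u)|Du|=h(u)f&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\]
where $0<f\in L^1(\Omega)$ and both $g$ and $h$ may blow up at the origin. The solution is a limit of minimizers of Robin-type functionals. One inequality then shows that it has no jumps, that its trace is zero and that it solves the equation. No existence result for the 1-Laplacian is assumed. All the existence cases follow from a single estimate, which also covers some new ones.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note is concerned with the problem
\begin{equation}\label{eq:P}
\begin{cases}
-\Delta_1u+g(u)|Du|=h(u)f&\text{in }\Omega,\\
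u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
in a bounded Lipschitz domain $\Omega\subset\R^N$, $N\ge2$. Here $\Delta_1u=\dv(Du/|Du|)$ and $0<f\in L^1(\Omega)$. The functions $g>0$ and $h\ge0$ are continuous and may be singular at zero, $g$ is integrable near zero, and $h$ is bounded at infinity. As is customary since \cite{ABCM}, solutions are sought in $BV(\Omega)$, and $Du/|Du|$ is represented by a vector field $z$ with $|z|\le1$.

For $g\equiv h\equiv1$, problem \eqref{eq:P} is an inhomogeneous version of the level set equation of the inverse mean curvature flow \cite{HI}. It was solved in \cite{MS}, \cite{LS1} and \cite{LS2} for data in $L^q$ with $q>N$, in $L^{N,\infty}$ and in $L^1$, respectively, and \cite{LS2} contains a comparison principle. Power-like singularities of $h$ were admitted in \cite{BOP}, and singularities of $g$, for $f\in L^N(\Omega)$, in \cite{Bal}. The general result is due to Mart\'inez Aparicio \cite{MA}. He proved that, however fast $h$ grows at the origin, there is a $BV$ solution with no jump part and zero trace if $\liminf_{s\to\infty}g(s)>0$, or if $h$ is suitably small at infinity. He also proved comparison for nonincreasing $h$. For a gradient term of the opposite sign, see \cite{MOP}.

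The existence proof in \cite{MA} starts from the solutions of nonsingular problems given by \cite[Theorem~4.4]{BOP}. These are in turn limits of solutions of $p$-Laplace equations with natural growth terms. The last passage to the limit requires two different pairings between $z$ and $Du$, rules for their behaviour under composition, a lemma from \cite{BOP} that excludes jumps through normal traces on hypersurfaces, and a separate argument for the boundary condition.

The purpose of the present article is to prove the same theorems without these tools. Put $a(s)=\exp(-\int_0^sg)$. Formally, the equation in \eqref{eq:P} is equivalent to
\begin{equation}\label{eq:div}
-\dv\big(a(u)z\big)=a(u)h(u)f,
\end{equation}
which has no gradient term and in which the singularity of $g$ has disappeared. We work with \eqref{eq:div} from the start, in three stages.
\begin{enumerate}
\item[i)] We solve a $p$-Laplace version of \eqref{eq:div} with boundary flux at most $1$ by minimization. Two test functions give all the estimates.
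\item[ii)] A single passage to the limit gives one inequality on $\overline\Omega$ and an opposite one on each set $\{u>t\}$.
\item[iii)] We test the first inequality with $1-a(u)^2$. By the identity
\begin{equation}\label{eq:cubic}
\tfrac23(\alpha^3-\beta^3)-\tfrac12(\alpha+\beta)(\alpha^2-\beta^2)=\tfrac16(\alpha-\beta)^3,
\end{equation}
this forces the inequalities on the level sets to be equalities and excludes jumps, both in $\Omega$ and on $\partial\Omega$. Integrating in $t$ gives the equation and identifies $z$.
\end{enumerate}
For existence we use only textbook properties of $BV$ functions, and the pairing enters only through its definition.

Several ingredients are borrowed. Identity \eqref{eq:div} is used in \cite{LS1,LS2,MA} as a property of solutions. Operators of this form, and the absence of jumps for them, are studied in \cite{GMP,BOPS}. The change of unknown that makes our approximation variational is modelled on that of Moser \cite{Mos}, the truncated Robin condition comes from \cite{MRS}, and the field $z$ is obtained as in \cite{ABCM}. Defect measures indexed by the level are familiar from the kinetic formulation of conservation laws \cite{LPT}, and \eqref{eq:cubic} is the classical computation of the entropy dissipated by a shock of Burgers' equation. Our proof of comparison is a shortening of the one in \cite{MA}, which follows \cite{LS2}. It keeps two of the four tests made there and needs no truncation of the test functions.

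Section~\ref{sec:prel} lists the standard facts that we use, and Section~\ref{sec:main} states the results. Existence is proved in Section~\ref{sec:exist} and comparison in Section~\ref{sec:comp}. Section~\ref{sec:add} treats data that may vanish.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We write $s_+=\max\{s,0\}$ and $T_k(s)=\min\{s,k\}$ for $s\ge0$. Functions and vector fields given on $\Omega$ are extended by zero to $\R^N$. The perimeter of $E$ in $\R^N$ is $P(E)=\intr|D\chi_E|$, so that $P(\Omega)=\Hn(\partial\Omega)$. A subscript $\varepsilon$ denotes convolution with a standard radial mollifier.

\subsection{Functions of bounded variation}
The following facts are taken from \cite[Chapter~3]{AFP}.

If $w\in BV(\Omega)$, its extension belongs to $BV(\R^N)$, and $Dw$ denotes the gradient of the extension. At $\Hn$-a.e.\ point of $\partial\Omega$ the one-sided limits of $w$ are its trace and $0$. Hence $|Dw|=|w|\Hn$ on $\partial\Omega$, and
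\[
\|w\|_{BV(\Omega)}:=\into|Dw|+\intdo|w|\dH=\intr|Dw|.
\]
Bounded sets of $BV(\Omega)$ are relatively compact in $L^1(\Omega)$. For continuous $\varphi\ge0$, the functional $\intr\varphi|Dw|$ is lower semicontinuous under $L^1$ convergence. We denote by $\mathcal S_1$ the best constant in
\begin{equation}\label{eq:sob}
\|w\|_{L^{N/(N-1)}(\Omega)}\le\mathcal S_1\|w\|_{BV(\Omega)}.
\end{equation}

Let $w\in BV_{\rm loc}(\R^N)$. At $\Hn$-a.e.\ point, either $w$ has an approximate limit, or the point lies in the jump set $J_w$ and $w$ has distinct one-sided limits $w^\pm$. The precise representative $w^*$ is the approximate limit in the first case and $(w^++w^-)/2$ in the second. One has
\begin{equation}\label{eq:moll}
w_\varepsilon\to w^*\quad\Hn\text{-a.e., and hence $|Dv|$-a.e.\ for every }v\in BV_{\rm loc}(\R^N).
\end{equation}
For Lipschitz $\Phi$ the chain rule holds:
\begin{equation}\label{eq:chain}
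D\Phi(w)=\Phi'(w^*)\,Dw\ \text{ off }J_w,\qquad |D\Phi(w)|=|\Phi(w^+)-\Phi(w^-)|\,\Hn\ \text{ on }J_w.
\end{equation}
The first formula extends to $C^1$ Lipschitz functions of several $BV$ functions. If $\Phi$ is only continuous and injective, and $\Phi(w)\in BV_{\rm loc}(\R^N)$, then $J_{\Phi(w)}=J_w$ up to an $\Hn$-null set, because approximate limits are in particular limits in measure.

We call $w\in BV(\Omega)$ \emph{jump-free} if its extension satisfies $\Hn(J_w)=0$. This means exactly that $D^jw=0$ in $\Omega$ and that $w$ has zero trace. In this case we write $w$ for $w^*$.

Finally, let $0\le w\in BV(\Omega)$ and $E_t=\{w>t\}$. Let $\Theta(s)=\int_0^s\theta$, with $\theta>0$ locally integrable on $[0,\infty)$. Since $E_t=\{\Theta(w)>\Theta(t)\}$ and $|E_t|\le CP(E_t)$, the coarea formula shows that $\Theta(w)\in BV(\Omega)$ if and only if $\int_0^\infty\theta(t)P(E_t)\dt<\infty$. In that case
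\begin{equation}\label{eq:coarea}
D\Theta(w)=\int_0^\infty\theta(t)D\chi_{E_t}\dt,\qquad|D\Theta(w)|=\int_0^\infty\theta(t)|D\chi_{E_t}|\dt.
\end{equation}
The set $E_t$ has density $1/2$ at $|D\chi_{E_t}|$-a.e.\ point, and it has density $0$ or $1$ wherever $w$ has an approximate limit other than $t$. So, if $w$ is jump-free, then $|D\chi_{E_t}|$ is concentrated on $\{w=t\}$. Therefore, for jump-free $w$,
\begin{equation}\label{eq:coarea2}
D\Theta(w)=\theta(w)Dw,\qquad\int_0^\infty\lambda(t)|D\chi_{E_t}|\dt=\lambda(w)|Dw|\quad\text{for every Borel }\lambda\ge0,
\end{equation}
and $|Dw|$ vanishes on $\{w=0\}$.

\subsection{$L^\infty$-divergence-measure vector fields}
Let $\DM(\Omega)$ be the space of the fields $z\in L^\infty(\Omega)^N$ whose divergence is a finite measure in $\Omega$. This measure vanishes on $\Hn$-null sets \cite{CF}. For $\psi\in BV(\Omega)\cap L^\infty(\Omega)$ one defines
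\begin{equation}\label{eq:pair}
(z,D\psi):=\dv(\psi z)-\psi^*\dv z\quad\text{in }\mathcal D'(\Omega).
\end{equation}
In Sections~\ref{sec:comp} and~\ref{sec:add} only, we also use the following facts \cite{Anz,Ca}. The pairing is a measure with $|(z,D\psi)|\le\|z\|_\infty|D\psi|$, and
\begin{equation}\label{eq:green}
\into(z,D\psi)=-\into\psi^*\dv z\quad\text{if $\psi$ has zero trace.}
\end{equation}

\section{Main results}\label{sec:main}

From now on, $g\colon[0,\infty)\to(0,\infty]$ and $h\colon[0,\infty)\to[0,\infty]$ are continuous functions, finite on $(0,\infty)$, such that
\begin{equation}\label{eq:hyp}
\int_0^1g(t)\dt<\infty\qquad\text{and}\qquad h(\infty):=\limsup_{s\to\infty}h(s)<\infty.
\end{equation}
For $s\ge0$ we set
\[
\Gamma(s)=\int_0^sg(t)\dt,\qquad a(s)=e^{-\Gamma(s)},\qquad Q(s)=\int_0^s\frac{\mathrm dt}{a(t)},\qquad q(s)=a(s)Q(s).
\]
The function $a$ is continuous, positive and strictly decreasing, with $a(0)=1$. Hence $q(s)\le s\le Q(s)$. We use the notion of solution of \cite[Definition~3.1]{MA}.

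\begin{defin}\label{def:sol}
A nonnegative $u\in BV(\Omega)$ is a \emph{solution} to \eqref{eq:P} if it is jump-free, $\Gamma(u)\in BV(\Omega)$, $h(u)f\in L^1(\Omega)$, and there is $z\in\DM(\Omega)$ with $\|z\|_\infty\le1$ such that, as measures in $\Omega$,
\begin{gather}
-\dv z+g(u)|Du|=h(u)f,\label{eq:sol1}\\
(z,DT_k(u))=|DT_k(u)|\quad\text{for all }k>0.\label{eq:sol2}
\end{gather}
\end{defin}

\subsection{Existence of finite energy solutions}

\begin{theorem}\label{th:exist}
Assume \eqref{eq:hyp}. Let $\gamma\in[0,1]$, $m=\frac{N}{(N-1)\gamma+1}$ and $0<f\in L^m(\Omega)$. Suppose that
\[
L:=\limsup_{s\to\infty}s^{\gamma-1}q(s)h(s)<\infty
\]
and, if $\gamma=0$, that $L\,\mathcal S_1\|f\|_{L^N(\Omega)}<1$. Then problem \eqref{eq:P} has a solution.
\end{theorem}

The two existence theorems of \cite{MA} are special cases. Item (i) below is \cite[Theorem~3.4]{MA}, and items (ii) and (iii) make up \cite[Theorem~3.5]{MA}.

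\begin{corollary}\label{cor:exist}
Assume \eqref{eq:hyp} and let $0<f\in L^1(\Omega)$. Problem \eqref{eq:P} has a solution in each of the following cases:
\begin{enumerate}
\item[(i)] $\liminf_{s\to\infty}g(s)>0$;
\item[(ii)] $\limsup_{s\to\infty}s^\gamma h(s)<\infty$ and $f\in L^{\frac N{(N-1)\gamma+1}}(\Omega)$ for some $\gamma\in(0,1]$;
\item[(iii)] $f\in L^N(\Omega)$ and $h(\infty)\,\mathcal S_1\|f\|_{L^N(\Omega)}<1$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $g\ge c>0$ on $[k,\infty)$, then $q(s)=\int_0^se^{\Gamma(t)-\Gamma(s)}\dt\le k+1/c$, so Theorem~\ref{th:exist} applies with $\gamma=1$. In cases (ii) and (iii), use $q(s)\le s$, taking $\gamma=0$ in (iii).
\end{proof}

\begin{remark}
Theorem~\ref{th:exist} also covers intermediate situations. If $g(s)=h(s)=s^{-\alpha}$ with $0<\alpha<1$, then $q(s)/s^\alpha\to1$ as $s\to\infty$ by l'H\^opital's rule. So there is a solution for every positive $f\in L^1(\Omega)$, which does not follow from (i)--(iii).
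\end{remark}

\subsection{Comparison principle and uniqueness of solution}
The next statement is \cite[Theorem~3.6]{MA}.

\begin{theorem}\label{th:comp}
Assume \eqref{eq:hyp} and that $h$ is nonincreasing. Let $u_1,u_2$ be solutions to \eqref{eq:P} with data $f_1,f_2\in L^1(\Omega)$, where $0<f_1\le f_2$. Then $u_1\le u_2$ a.e.\ in $\Omega$. In particular, \eqref{eq:P} has at most one solution.
\end{theorem}

\section{Proof of the existence theorem}\label{sec:exist}

Throughout this section the assumptions of Theorem~\ref{th:exist} hold.

\subsection{Approximation scheme and uniform estimates}
For $n\in\mathbb N$ let $p=p_n=1+\frac1n$ and
\[
b_n(x,s)=\min\big\{a(s)h(s)f(x),\,(n-s)_+\big\},\qquad s\ge0.
\]
This function is continuous in $s$, takes values in $[0,n]$ and vanishes at $s=n$.

\begin{lemma}\label{lem:approx}
There is $u_n\in W^{1,p}(\Omega)$ with $0\le u_n\le n$ such that, with $z_n=|\nabla u_n|^{p-2}\nabla u_n$,
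\begin{equation}\label{eq:approx}
\into a(u_n)z_n\cdot\nabla\varphi+\intdo T_1(nu_n)\varphi\dH=\into b_n(x,u_n)\varphi,\qquad\forall\varphi\in W^{1,p}(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
The map $K(s)=\int_0^sa(t)^n\dt$ is a $C^1$ diffeomorphism of $[0,n]$ onto $[0,K(n)]$. Let $\tau$ be its inverse, extended by $0$ to the left and by $n$ to the right. On $W^{1,p}(\Omega)$ consider
\[
I(w)=\frac1p\into|\nabla w|^p+\intdo\int_0^wT_1(n\tau(r))\,\mathrm dr\dH-\into\int_0^wb_n(x,\tau(r))\,\mathrm dr\,\mathrm dx.
\]
The two inner integrands are bounded, nonnegative and continuous in $r$. The first vanishes for $r\le0$ and the second for $r\ge K(n)$. Hence truncating $w$ to $[0,K(n)]$ does not increase $I$, and there is a minimizing sequence with values in this interval. It is bounded in $W^{1,p}(\Omega)$. As the embedding into $L^1(\Omega)$ and the trace map into $L^1(\partial\Omega)$ are compact, $I$ has a minimizer $w$ with $0\le w\le K(n)$.

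Put $u_n=\tau(w)$. Then $\nabla w=a(u_n)^n\nabla u_n$, so $|\nabla w|^{p-2}\nabla w=a(u_n)z_n$. Thus \eqref{eq:approx} is the Euler--Lagrange equation of $I$.
\end{proof}

\begin{lemma}\label{lem:est}
The sequences $\|u_n\|_{BV(\Omega)}$ and $\into|\nabla u_n|^{p_n}$ are bounded.
\end{lemma}

\begin{proof}
Choose $c>L$, with $c\,\mathcal S_1\|f\|_{L^N(\Omega)}<1$ if $\gamma=0$, and then $k>0$ such that $q(s)h(s)\le cs^{1-\gamma}$ for $s\ge k$. The choice $\varphi=1$ in \eqref{eq:approx} gives $\into b_n(x,u_n)\le P(\Omega)$. The choice $\varphi=Q(u_n)$ then gives
\[
X_n:=\into|\nabla u_n|^p+\intdo T_1(nu_n)Q(u_n)\dH=\into b_n(x,u_n)Q(u_n)\le Q(k)P(\Omega)+c\into fu_n^{1-\gamma}.
\]
Since $s\le s^p+1$ and $s\le T_1(ns)Q(s)+1$ for $s\ge0$, we have $\|u_n\|_{BV(\Omega)}\le X_n+|\Omega|+P(\Omega)$. By H\"older's inequality and \eqref{eq:sob},
\[
X_n\le Q(k)P(\Omega)+c\,\|f\|_{L^m(\Omega)}\,\mathcal S_1^{1-\gamma}\big(X_n+|\Omega|+P(\Omega)\big)^{1-\gamma}.
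\]
So $X_n$ is bounded, both for $\gamma>0$ and, by the choice of $c$, for $\gamma=0$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
We proceed in four steps.
\medskip

\textbf{Step 1.} The limit objects.
\smallskip

By Lemma~\ref{lem:est}, a subsequence of $u_n$ converges in $L^1(\Omega)$ and a.e.\ to some $0\le u\in BV(\Omega)$. Moreover $\into|z_n|^{n+1}=\into|\nabla u_n|^p\le C$, so we may assume that $z_n\rightharpoonup z$ in $L^2(\Omega)^N$. For every $r\ge2$, H\"older's inequality gives $\|z\|_{L^r}\le\liminf_n\|z_n\|_{L^r}\le|\Omega|^{1/r}$. Hence $\|z\|_\infty\le1$. Set
\[
\rho=a(u),\qquad F=h(u)f,\qquad\xi=\rho z,\qquad b=\rho F,\qquad E_t=\{u>t\}.
\]
Outside $\Omega$ we have $\rho=1$, while $F$, $\xi$ and $b$ vanish. Note that $a(u_n)z_n\rightharpoonup\xi$ in $L^1(\Omega)^N$ and that $b_n(x,u_n)\to b$ a.e.\ in $\Omega$, with values in $[0,\infty]$.
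\medskip

\textbf{Step 2.} Two opposite inequalities.
\smallskip

We claim that, for all $0\le\varphi\in C^1_c(\R^N)$ and all $t>0$,
\begin{gather}
\into b\varphi\le\into\xi\cdot\nabla\varphi+\intdo\varphi\dH,\label{eq:A}\\
a(t)\intr\varphi|D\chi_{E_t}|+\int_{E_t}\xi\cdot\nabla\varphi\le\int_{E_t}b\varphi.\label{eq:B}
\end{gather}
Inequality \eqref{eq:A} follows from \eqref{eq:approx}, the bound $T_1\le1$ and Fatou's lemma. With $\varphi=1$ near $\overline\Omega$ it gives $b\in L^1(\Omega)$. Then $F\in L^1(\Omega)$ too, since $F\le b/a(1)+f\sup_{s\ge1}h(s)$.

To prove \eqref{eq:B}, let $R_\delta(s)=T_1((s-t)_+/\delta)$ and test \eqref{eq:approx} with $R_\delta(u_n)\varphi$. For $n\ge1/t$ we have $T_1(nu_n)R_\delta(u_n)=R_\delta(u_n)$. Young's inequality gives $s^p\ge s-1/n$ for $s\ge0$, so that
\[
a(u_n)z_n\cdot\nabla R_\delta(u_n)\ge a(t+\delta)|\nabla R_\delta(u_n)|-\frac1{n\delta}.
\]
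Since $a\le1$, the boundary term controls the part of $|DR_\delta(u_n)|$ on $\partial\Omega$, and we obtain
\[
a(t+\delta)\intr\varphi|DR_\delta(u_n)|+\into R_\delta(u_n)a(u_n)z_n\cdot\nabla\varphi\le\into b_n(x,u_n)R_\delta(u_n)\varphi+\frac1{n\delta}\into\varphi.
\]
Let $n\to\infty$ and then $\delta\to0$. On the first term we use lower semicontinuity. On the right we use dominated convergence, as $b_n(x,u_n)R_\delta(u_n)\le f\sup_{s\ge t}h(s)$. This proves \eqref{eq:B}. The same argument with $\varphi=1$ near $\overline\Omega$ shows that $P(E_t)<\infty$.

By \eqref{eq:B}, the distribution
\[
\mu_t:=\chi_{E_t}b+\dv(\chi_{E_t}\xi)-a(t)|D\chi_{E_t}|
\]
is a nonnegative measure on $\R^N$, supported in $\overline\Omega$. Its total mass is
\begin{equation}\label{eq:mass}
\mu_t(\R^N)=\int_{E_t}b-a(t)P(E_t)\ge0.
\end{equation}
As $g/a=(1/a)'$, it follows that
\[
\int_0^\infty g(t)P(E_t)\dt\le\int_0^\infty\Big(\frac1a\Big)'(t)\int_{E_t}b\,\dt=\into\Big(\frac1\rho-1\Big)b\le\into F.
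\]
Hence $\Gamma(u)\in BV(\Omega)$, and so $1-\rho^j=1-e^{-j\Gamma(u)}\in BV(\Omega)$ for $j=1,2,3$.
\medskip

\textbf{Step 3.} The function $u$ is jump-free, and $\mu_t=0$ for a.e.\ $t>0$.
\smallskip

Let $\psi=1-\rho^2$ and take $\varphi=\psi_\varepsilon$ in \eqref{eq:A}. Since $|\xi|\le\rho\chi_\Omega$,
\[
\into b\,\psi_\varepsilon\le\intr\xi_\varepsilon\cdot D\psi+\intdo\psi_\varepsilon\dH\le\intr(\rho\chi_\Omega)_\varepsilon|D\psi|+\intdo\psi_\varepsilon\dH.
\]
We let $\varepsilon\to0$, using \eqref{eq:moll}. In $\Omega$ we have $(\rho\chi_\Omega)^*=\rho^*$. On $\partial\Omega$ we have $(\rho\chi_\Omega)^*=\rho^*-\frac12$ and $\psi^*\Hn=\frac12|D\psi|$, because $\rho=1$ and $\psi=0$ outside $\Omega$. The two terms containing $\frac12$ cancel, and we are left with
\begin{equation}\label{eq:upper}
\into b\psi\le\intr\rho^*|D(\rho^2)|.
\end{equation}
Now multiply \eqref{eq:mass} by $2ga^2=(1-a^2)'$ and integrate in $t$. Since $2ga^3=\frac23(1-a^3)'$, formulas \eqref{eq:coarea} and \eqref{eq:upper} give
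\[
\int_0^\infty2g(t)a(t)^2\mu_t(\R^N)\dt=\into b\psi-\frac23\intr|D(\rho^3)|\le\intr\rho^*|D(\rho^2)|-\frac23\intr|D(\rho^3)|.
\]
By the chain rule \eqref{eq:chain}, the two measures on the right agree off $J_\rho$, where both equal $2(\rho^*)^2|D\rho|$. On $J_\rho$ their difference is given by \eqref{eq:cubic}. Therefore
\begin{equation}\label{eq:key}
\int_0^\infty2g(t)a(t)^2\mu_t(\R^N)\dt+\frac16\int_{J_\rho}|\rho^+-\rho^-|^3\dH\le0.
\end{equation}
Both terms are nonnegative, so both vanish. Thus $\mu_t=0$ for a.e.\ $t$, and $\Hn(J_\rho)=0$. Here $J_\rho$ is the jump set in the whole of $\R^N$. As $a$ is injective, $u$ is jump-free.
\medskip

\textbf{Step 4.} The identities \eqref{eq:sol1} and \eqref{eq:sol2}.
\smallskip

First we check that
\begin{equation}\label{eq:xi}
-\dv\xi=b\quad\text{in }\mathcal D'(\Omega).
\end{equation}
If $h(0)<\infty$, then $b_n\le f\sup h$ and we pass to the limit in \eqref{eq:approx} by dominated convergence. If $h(0)=\infty$, then $u>0$ a.e.\ in $\Omega$, because $F\in L^1(\Omega)$ and $f>0$. Dropping the first term of \eqref{eq:B} and letting $t\to0$ gives $-\dv\xi\le b$ in $\Omega$, and \eqref{eq:A} gives the reverse inequality.

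Next, let $\phi$ be nondecreasing and locally absolutely continuous on $[0,\infty)$, with $\phi(0)=0$ and $a\phi$ bounded. Then $\phi(u)\xi$ is bounded and $\phi(u)b$ is integrable. We multiply the identity $\mu_t=0$ by $\phi'(t)$ and integrate in $t$. By Fubini's theorem and \eqref{eq:coarea2},
\[
-\dv(\phi(u)\xi)+(a\phi')(u)|Du|=\phi(u)b.
\]
The choices $\phi=1/a-1$ and $\phi=T_k/a$ give, respectively,
\begin{gather}
-\dv(z-\xi)+g(u)|Du|=F-b,\label{eq:one}\\
-\dv(T_k(u)z)+|DT_k(u)|+T_k(u)g(u)|Du|=T_k(u)F.\label{eq:two}
\end{gather}
The sum of \eqref{eq:xi} and \eqref{eq:one} is \eqref{eq:sol1}. Since $g(u)|Du|=|D\Gamma(u)|$ is a finite measure, $z\in\DM(\Omega)$. By \eqref{eq:sol1}, identity \eqref{eq:two} reads $\dv(T_k(u)z)-T_k(u)\dv z=|DT_k(u)|$, which is \eqref{eq:sol2}.
\end{proof}

\section{Proof of the comparison principle}\label{sec:comp}

We first replace the pairing by an ordinary scalar product. The mollification argument goes back to \cite{Anz}.

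\begin{lemma}\label{lem:weak}
Let $u$ be a solution to \eqref{eq:P}, let $v=\Gamma(u)$, and let $\sigma$ be a finite nonnegative measure on $\Omega$ with $|Dv|\ll\sigma$. There is a Borel vector field $\zeta$ such that $|\zeta|\le1$, $\zeta\cdot Dv=|Dv|$ and
\begin{equation}\label{eq:weak}
\into\zeta\cdot D\psi+\into\psi|Dv|=\into h(u)f\psi
\end{equation}
for every bounded jump-free $\psi\in BV(\Omega)$ with $|D\psi|\ll\sigma$.
\end{lemma}

\begin{proof}
Let $z$ be as in Definition~\ref{def:sol}. Along a sequence $\varepsilon\to0$, the fields $z_\varepsilon$ converge weakly-$*$ in $L^\infty(\Omega,\sigma)^N$ to some $\zeta$ with $|\zeta|\le1$. For $\psi$ as in the statement, $\varphi\in C_c^1(\Omega)$ and small $\varepsilon$,
\[
\into\varphi\,z_\varepsilon\cdot D\psi=-\into(\varphi\psi)_\varepsilon\dv z-\into\psi\,z_\varepsilon\cdot\nabla\varphi.
\]
By \eqref{eq:moll} and \eqref{eq:pair}, in the limit we get $\zeta\cdot D\psi=(z,D\psi)$. By \eqref{eq:coarea2} we have $Dv=g(u)Du$, so \eqref{eq:weak} follows from \eqref{eq:sol1} and \eqref{eq:green}. As $g>0$, the function $\psi=T_k(u)$ is admissible. Hence \eqref{eq:sol2} gives $\zeta\cdot Du=|Du|$ on $\{u<k\}$ for every $k$, and therefore $\zeta\cdot Dv=|Dv|$.
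\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comp}]
Put $v_i=\Gamma(u_i)$ and $F_i=h(u_i)f_i$. The functions $v_i$ are jump-free. Let $\zeta_i$ be the fields given by Lemma~\ref{lem:weak} for $\sigma=|Dv_1|+|Dv_2|$. Set $A=\{v_1>v_2\}$, $w=(v_1-v_2)_+$ and
\[
\psi_1=e^{-v_2}\,we^{-w},\qquad\psi_2=e^{-v_2}(1-e^{-w}).
\]
These functions are bounded and jump-free. They vanish off $A$, and $0<\psi_1<\psi_2$ on $A$. The chain rule gives $Dw=\chi_A(Dv_1-Dv_2)$ and
\[
D\psi_i=e^{-v_1}Dw-\psi_iDv_i,\qquad i=1,2.
\]
So \eqref{eq:weak}, for $u_i$ and $\psi_i$, reduces to $\into F_i\psi_i=\into e^{-v_1}\zeta_i\cdot Dw$. We subtract these two identities. Since $F_1\le F_2$ on $A$, $\zeta_i\cdot Dv_i=|Dv_i|$ and $|\zeta_i|\le1$,
\[
\int_AF_2(\psi_1-\psi_2)\ge\into(F_1\psi_1-F_2\psi_2)=\int_Ae^{-v_1}(\zeta_1-\zeta_2)\cdot(Dv_1-Dv_2)\ge0.
\]
Hence $F_2=0$, that is $h(u_2)=0$, a.e.\ in $A$.

Suppose that $|A|>0$. Then $h$ has a smallest zero $s_0$, it vanishes on $[s_0,\infty)$, and $u_1>u_2\ge s_0$ a.e.\ in $A$. As in \cite[Proposition~6.1]{MA}, this is impossible. Indeed, $\psi=T_1((v_1-\Gamma(s_0))_+)$ satisfies $F_1\psi=0$ and $\zeta_1\cdot D\psi=|D\psi|$. So \eqref{eq:weak} gives $\|\psi\|_{BV(\Omega)}=0$, which means that $u_1\le s_0$ a.e. We conclude that $|A|=0$.
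\end{proof}

\section{Additional comments}\label{sec:add}

The existence results are extended in \cite[Section~7.2]{MA} to data $f\ge0$, with the convention $\infty\cdot0=0$ and a modified equation when $h$ is singular. Our argument gives this extension as well.

\begin{proposition}
Let the assumptions of Theorem~\ref{th:exist} hold, with $f\ge0$ in place of $f>0$. If $h(0)<\infty$, problem \eqref{eq:P} has a solution. If $h(0)=\infty$, there are $u$ and $z$ as in Definition~\ref{def:sol}, with $\chi:=\chi_{\{u>0\}}\in BV(\Omega)$ and with \eqref{eq:sol1} replaced by
\[
-\chi^*\dv z+g(u)|Du|=h(u)f.
\]
\end{proposition}

\begin{proof}
In Section~\ref{sec:exist}, the strict positivity of $f$ was used only to prove \eqref{eq:xi} when $h(0)=\infty$. So we may assume that $h(0)=\infty$. By \eqref{eq:A}, $\kappa:=-\dv\xi-b$ is a finite nonnegative measure in $\Omega$. Then \eqref{eq:one} and \eqref{eq:two} give
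\begin{equation}\label{eq:kappa}
-\dv z+g(u)|Du|=F+\kappa,\qquad(z,DT_k(u))=|DT_k(u)|+T_k(u)\kappa.
\end{equation}
Letting $t\to0$ in \eqref{eq:B}, we find that $\chi\in BV(\Omega)$ and that, in $\Omega$,
\[
|D\chi|\le\chi b+\dv(\chi\xi)=(\xi,D\chi)-\chi^*\kappa\le|D\chi|-\chi^*\kappa.
\]
Thus $\chi^*\kappa=0$. Since $\chi^*=1$ wherever the approximate limit of $u$ is positive, we have $T_k(u)\kappa=0$, and \eqref{eq:sol2} follows. Finally, $|Du|$ vanishes on $\{u=0\}$. So does $F$, almost everywhere, because it is integrable and $h(0)=\infty$. It only remains to multiply the first identity in \eqref{eq:kappa} by $\chi^*$.
\end{proof}

\end{document}
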